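\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{COROLLARY}[THEOREM]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\D}{\mathfrak D}
\newcommand{\Wy}{\mathfrak W}
\newcommand{\bO}{\mathbb O}
\newcommand{\AB}{\mathcal{AB}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
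\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Higher Schur--Weyl duality for finite $W$-algebras in types $B,C,D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be any nilpotent element of a complex orthogonal or symplectic Lie algebra, and let $\eta$ be a character of its finite $W$-algebra which is fixed by the reductive centralizer of $e$. Translating $\eta$ by tensor powers of the natural module gives a functor on a cyclotomic Brauer category. We prove that this functor is full if and only if $\eta$ avoids an explicit finite set of hyperplanes, read off from the Jordan type of $e$. Equivalently, we determine which $O_N$- or $Sp_N$-equivariant quantizations of a nilpotent orbit are quotients of the enveloping algebra. In a stable range, the endomorphism algebras are cyclotomic Nazarov--Wenzl algebras for every $\eta$.
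\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$. Let $V$ be a finite dimensional space with a non-degenerate bilinear form such that $(u,v)=\eps(v,u)$. We call $\eps=\pm1$ the sign of $V$. The full isometry group, $O(V)$ or $Sp(V)$, is denoted by $G=G(V)$, and its Lie algebra by $\g=\g(V)$.

Rui and Song \cite{RS} introduced the affine Brauer category $\AB$ and its cyclotomic quotients $\CB^f(\omega)$, and related them to parabolic category $\mathcal O$. They proposed to look for applications to categorification, which have now been found \cite{BSW,GRS}. They also proposed to establish a higher Schur--Weyl duality with finite $W$-algebras of types $B,C,D$, as Brundan and Kleshchev \cite{BK} had done in type $A$. The purpose of this paper is to decide, for every nilpotent element, exactly when dotted Brauer diagrams give all the intertwiners in this duality.

We first recall the functor. The objects of $\AB$ are the natural numbers. Its morphisms are generated by a cup, a cap, a crossing and a dot. By \cite[\S3]{RS}, a morphism $r\to r'$ acts naturally from $M\otimes V^{\otimes r}$ to $M\otimes V^{\otimes r'}$ for all $\g$-modules $M$. It acts through an element of
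\begin{equation}\label{cov}
\big(\U(\g)\otimes\Hom(V^{\otimes r},V^{\otimes r'})\big)^G .
\end{equation}
Fix a nilpotent $e\in\g$ of Jordan type $\lambda$, and put $\bO=G\cdot e$. Let $Q$ be the centralizer in $G$ of an $\mathfrak{sl}_2$-triple containing $e$. It acts on the finite $W$-algebra $\cW=\U(\g,e)$. Given a $Q$-invariant character $\eta:\cW\to\C$ and a finite dimensional $G$-module $E$, translation gives a $Q$-equivariant $\cW$-module $E_\eta$ of dimension $\dim E$ (see Section~\ref{s2}). So there is a functor
\[
\Psi_\eta:\AB\to(\cW,Q)\text{-mod},\qquad r\mapsto (V^{\otimes r})_\eta .
\]

\begin{Defn}\label{blocks}
Remove pairs of columns of equal length from the Young diagram of $\lambda$ for as long as possible. The removed pairs are the \emph{blocks}. Their lengths are $c_1\ge\dots\ge c_s$. The remaining columns $d_1>\dots>d_l$ form a partition $\lambda^0$. Put $d_0=\infty$ and $d_{l+1}=0$.

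If $d_i>c_j\ge d_{i+1}$, then the $j$th block is \emph{orthogonal} when $(-1)^i\eps=1$. In this case we define the even integer
\[
m_j=\min(d_i-c_j,\ c_j-d_{i+1}).
\]
A point $t\in\C^s$ is \emph{exceptional} if $2t_j\in\{\pm1,\pm3,\dots,\pm(m_j-1)\}$ for some orthogonal block $j$.
\end{Defn}

In Section~\ref{s4} we attach to each $t\in\C^s$ a filtered algebra $\cA_t$ with $\gr\cA_t=\C[\bO]$, a homomorphism $\U(\g)\to\cA_t$, and a character $\eta_t$ of $\cW$. The first theorem fixes the parameters.

\begin{THEOREM}\label{A}
The map $t\mapsto\eta_t$ is a polynomial surjection from $\C^s$ onto the set of $Q$-invariant characters of $\cW$. Up to signs and zeros, the coordinates of the central character of $\eta_t$ are
\begin{equation}\label{strings}
t_j+\tfrac{c_j-1}2,\ t_j+\tfrac{c_j-3}2,\ \dots,\ t_j-\tfrac{c_j-1}2\qquad(1\le j\le s),
\end{equation}
together with the positive numbers in $\frac12(d_i-1+(-1)^i\eps)-\mathbb N$ for $1\le i\le l$. Moreover,
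\[
\dim\Hom_{\cW,Q}(E_{\eta_t},E'_{\eta_t})=\dim\Hom_{G_e}(E,E').
\]
\end{THEOREM}

The following is the main result.

\begin{THEOREM}\label{B}
For any nilpotent $e\in\g$ and any $t\in\C^s$, the following are equivalent.
\begin{enumerate}
\item The functor $\Psi_{\eta_t}$ is full.
\item The homomorphism $\U(\g)\to\cA_t$ is surjective.
\item The point $t$ is not exceptional.
\end{enumerate}
\end{THEOREM}

In particular the duality holds for \emph{every} nilpotent element, once $t$ is outside finitely many hyperplanes. The next theorem is the analogue of \cite[Theorem~5.4]{RS}. We write $B_{a,r}(\omega)$ for the cyclotomic Nazarov--Wenzl algebra \cite{AMR} attached to $f$ and $\omega$.

\begin{THEOREM}\label{C}
Let $a=\lambda_1$. For every $Q$-invariant $\eta$, the functor $\Psi_\eta$ factors through a category $\CB^f(\omega)$ with $\deg f=a$. If the part $a$ occurs at least $2r$ times in $\lambda$, then
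\[
B_{a,r}(\omega)\cong\End_{\cW,Q}\big((V^{\otimes r})_\eta\big).
\]
\end{THEOREM}

Theorem~\ref{B} also applies to twisted differential operators. Let $P\subset G$ be the stabilizer of an isotropic flag, with Levi factor $\prod_jGL(c_j)\times G(V^0)$, and put $d=\dim V^0$. Let $\mathcal D_t(G/P)$ be the ring of global twisted differential operators for the character whose $\rho$-shift on $GL(c_j)$ is \eqref{strings}.

\begin{COROLLARY}\label{Dcor}
If $\eps=1$, assume that $c_j-d$ is even whenever $c_j>d$. If $\eps=-1$, assume that $c_j$ is even whenever $c_j<d$. Then $\U(\g)\to\mathcal D_t(G/P)$ fails to be surjective if and only if, for some $j$, the number $2t_j$ is an odd integer and
\[
2|t_j|<c_j-d\quad(\eps=1),\qquad\qquad 2|t_j|<\min(c_j,\,d-c_j)\quad(\eps=-1).
\]
\end{COROLLARY}

We now describe earlier work. Luo and Xiao \cite{LX} proved a duality for $W$-algebras under hypotheses which include normality of $\overline\bO$ and an even good grading. Condition (2) of Theorem~\ref{B} goes back to Borho and Brylinski \cite{BB}. They proved it for $\mathcal D_t(G/P)$ when the moment map is birational with normal image. Soergel \cite{So} showed that it can fail. For arbitrary classical orbits, it is known to hold at the unipotent point $t=0$; see \cite{BW,LMM}. At $t=(\frac12,\dots,\frac12)$, Barbasch and Wong \cite{BW} showed that it holds exactly when $\overline\bO$ is normal. Theorem~\ref{B} covers all $t$ and contains both of these results. The parametrization in Theorem~\ref{A} is a version for the full group $G$ of results of Premet--Topley \cite{PT} and Losev \cite{L2}. We prove it because we need a particular construction of $\cA_t$.

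That construction starts from Brylinski's quantization \cite{Br} of the Kraft--Procesi model \cite{KP}. We replace each block by differential operators on a Lagrangian Grassmannian, in the spirit of the doubling method \cite{GPR}. The main new point is a hard Lefschetz property for multiplication by noncommutative Pfaffians (for these see \cite{IU}). It passes through a block whenever one explicit polynomial in $t_j$ is non-zero. The bound $m_j$ was suggested by the conservation relation for theta lifts \cite{SZ}, which is not used in the proofs.

We do not describe the kernel of $\Psi_\eta$ outside the range of Theorem~\ref{C}, nor the commutant of its image. In type $D$, invariance always refers to the full orthogonal group.

The paper is arranged as follows. Section~\ref{s2} proves that (1) and (2) of Theorem~\ref{B} are equivalent. Section~\ref{s3} studies the algebra attached to one block. Theorem~\ref{A} is proved in Section~\ref{s4} and Theorem~\ref{B} in Section~\ref{s5}. Section~\ref{s6} contains the remaining proofs and some examples. We write FFT for the first fundamental theorem of invariant theory for orthogonal and symplectic groups.

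\section{Translation functors for finite $W$-algebras}\label{s2}

All filtrations are normalized so that $\g$ has degree $2$. We identify $\g^*$ with $\g$ by a multiple of the trace form, chosen so that the symbol of the dot is the generic matrix $X\in\g\subset\End(V)$.

Let $\g=\bigoplus\g(i)$ be the grading by the semisimple element of the $\mathfrak{sl}_2$-triple, and let $S$ be the Slodowy slice at $e$. Put
\[
\mathfrak n=\textstyle\bigoplus_{i\le-1}\g(i),\qquad \mathfrak m_e=\{y-y(e)\mid y\in\bigoplus_{i\le-2}\g(i)\}.
\]
Let $\mathcal B$ be a $G$-equivariant Harish-Chandra bimodule with a good $G$-stable filtration. The Kazhdan degree of an element is its filtration degree plus its weight. Define
\[
\mathcal B_\dagger=(\mathcal B/\mathcal B\mathfrak m_e)^{\operatorname{ad}\mathfrak n},\qquad \cW=\U(\g)_\dagger .
\]
We use the following facts from \cite{GG}, \cite[\S4]{Gi} and \cite[\S3]{L1}. The space $\mathcal B_\dagger$ is a $Q$-equivariant $\cW$-bimodule. Its associated graded for the Kazhdan filtration is the restriction of $\gr\mathcal B$ to $S$. In particular $\gr\cW=\C[S]$.

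For a $Q$-invariant character $\eta$, put
\[
E_\eta=(\U(\g)\otimes E)_\dagger\otimes_\cW\C_\eta .
\]
An element $\sum b_k\otimes\phi_k$ of $(\U(\g)\otimes\Hom(E,E'))^G$ defines the bimodule map $u\otimes v\mapsto\sum b_ku\otimes\phi_kv$. Together with \eqref{cov}, this defines $\Psi_\eta$.

\begin{Lemma}\label{upper}
We have $\gr E_\eta=E$ and $\dim\Hom_{\cW,Q}(E_\eta,E'_\eta)\le\dim\Hom_{G_e}(E,E')$.
\end{Lemma}

\begin{proof}
The module $\gr(\U(\g)\otimes E)_\dagger=\C[S]\otimes E$ is free. So $\gr E_\eta$ is its fibre $E$ at $e$.

View $y\in\g_e\cap\g(i)$ as a linear function on $S$, and lift it to $\Theta(y)\in\cW$ of Kazhdan degree $i+2$. A representative of $\Theta(y)$ in $\U(\g)$ has a symbol $\theta$ with $d\theta_e=y$, because $y$ vanishes on $[\mathfrak n,e]$. The operator $\Theta(y)-\eta(\Theta(y))$ sends $b\otimes1$ to $[\Theta(y),b]\otimes1$. The commutator has degree at most $\deg b+i$. Its symbol is $\sum_k(\partial\theta/\partial y_k)\,(y_k\cdot\bar b)$, where $y_k$ runs over a basis of $\g$. Since $[y,e]=0$, the value of this symbol at $e$ is $y\,\bar b(e)$.

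Hence the leading term of a homomorphism $E_\eta\to E'_\eta$ commutes with $\g_e$ and with $Q$. So it commutes with $G_e$.
\end{proof}

A \emph{quantization} of $\bO$ is a filtered algebra $\cA$ with a $G$-action and an equivariant quantum moment map $\U(\g)\to\cA$, such that $\gr\cA=\C[\bO]$ as a $G$-algebra over $\C[\g]$.

\begin{Prop}\label{dict}
A quantization $\cA$ of $\bO$ determines a $Q$-invariant character $\eta$ of $\cW$, and
\[
(\cA\otimes\Hom(E,E'))^G\cong\Hom_{\cW,Q}(E_\eta,E'_\eta).
\]
The functor $\Psi_\eta$ is full if and only if $\U(\g)\to\cA$ is surjective.
\end{Prop}

\begin{proof}
The slice $S$ meets $\overline\bO$ transversally, and only at $e$. So $\cA_\dagger=\C\cdot1$, and $\cW\to\cA_\dagger$ is a $Q$-invariant character $\eta$. On associated graded modules, $(\U(\g)\otimes E)_\dagger\to(\cA\otimes E)_\dagger$ is evaluation at $e$. The right action of $\cW$ on the target is through $\eta$. Thus $E_\eta=(\cA\otimes E)_\dagger$.

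An element $b\in(\cA\otimes\Hom(E,E'))^G$ therefore gives a homomorphism $E_\eta\to E'_\eta$. Its leading term is the value at $e$ of the symbol of $b$. This is non-zero if $b\neq0$, because $\bO$ is a single orbit. So the map in the statement is injective. Its source has dimension $\dim\Hom_{G_e}(E,E')$, and it is bijective by Lemma~\ref{upper}.

By the FFT, the equivariant polynomial maps $\g\to\Hom(V^{\otimes r},V^{\otimes r'})$ are spanned by the symbols of dotted Brauer diagrams. By induction on the degree, the morphisms of $\AB$ span \eqref{cov}. Every irreducible $G$-module occurs in some $V^{\otimes r}$, so the last assertion follows.
\end{proof}

\section{Differential operators on Lagrangian Grassmannians}\label{s3}

If $V$ and $T$ have opposite signs, then $V\otimes T$ is symplectic. Its Weyl algebra $\Wy(V,T)$ receives commuting quantum moment maps from $\g(V)$ and $\g(T)$. On $\gr\Wy(V,T)=\C[\Hom(V,T)]$ their symbols are, up to scalars, $A^*A$ and $AA^*$.

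Suppose that $V$ is orthogonal, with an orthonormal basis $v_i$. Let $F_{ij}\in\g(V)$ correspond to $v_i\wedge v_j$, and put
\[
F_V=\sum_{i<j}F_{ij}\otimes v_i\wedge v_j\ \in(\U(\g(V))\otimes\Lambda^2V)^{G(V)} .
\]
The summands commute with each other, since two of them which share an index have product zero. The elements $\alpha(u)=\sum_i(v_i\otimes u)\otimes v_i$, for $u\in T$, anticommute. They define an algebra homomorphism $\alpha:\Lambda T\to\Wy(V,T)\otimes\Lambda V$, and
\begin{equation}\label{alpha}
F_V=\alpha(\varpi)
\end{equation}
for a non-degenerate invariant $\varpi\in\Lambda^2T$.

Now let $W$ have dimension $2n$ and sign $\eps$, with $n$ even if $\eps=1$. For a Lagrangian $L\subset W$, let $M_t(L)$ be the scalar generalized Verma module for the stabilizer of $L$ on which $\mathfrak{gl}(L)$ has highest weight $\nu\cdot\mathrm{tr}$, where $\nu=t-(n-\eps)/2$. Define
\[
\D_t(W)=\prod_L\U(\g(W))/\Ann M_t(L).
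\]
Here $L$ runs over representatives of the components of the Lagrangian Grassmannian. There is one factor if $\eps=-1$, and there are two if $\eps=1$. Let $\D_t^\flat(W)$ be the image of $\U(\g(W))$, and put $Y=\{\tilde X\in\g(W)\mid\tilde X^2=0\}$.

Each component of $Y$ is normal, and is resolved by the cotangent bundle of the corresponding component of the Grassmannian. We use three standard facts; see \cite{BB}, \cite[\S4]{RS} and \cite{LS}.

\begin{itemize}
\item[(D1)] $\D_t(W)$ is the ring of global twisted differential operators on the Lagrangian Grassmannian. We have $\gr\D_t(W)=\C[\tilde Y]$, where $\tilde Y$ is the disjoint union of the components of $Y$. This variety is Cohen--Macaulay. The algebras form a free family over $\C[t]$. If $t$ is given degree $2$, the associated graded family has fibre $\{\tilde X^2=\tau^2\}$ at $t=\tau\ne0$, after a rescaling. The antipode maps $\Ann M_t(L)$ to $\Ann M_{-t}(L)$.
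\item[(D2)] The relation $\tilde X^2=0$ holds in $\gr\D^\flat_t(W)$ for the PBW filtration. Indeed $M_t(L)\otimes W$ has a Verma flag of length two, so the dot satisfies a quadratic equation, which is the same for all $L$.
\item[(D3)] Let $T$ have sign $-\eps$, and put $t=(n-\eps-\dim T)/2$. The $G(T)$-invariants in the Fock module of $\Wy(W,T)$ attached to $L$ form a non-zero quotient of $M_t(L)$. They are equal to $M_t(L)$ if $\dim T\ge n$.
\end{itemize}

If $\eps=-1$ then $\D_t=\D_t^\flat$. If $\eps=1$, put $\sigma=(1,-1)\in\D_t$. It is central, $G(W)$ acts on it by $\det$, and
\[
\D_t=\D_t^\flat+\sigma\D_t^\flat .
\]
We write $*$ for the Hodge star, and define
\[
p_k(t)=\prod_{i=1}^k\Big(t+\frac{k+1}2-i\Big).
\]
For even $k$, the roots of $p_k$ are $\pm\frac12,\dots,\pm\frac{k-1}2$.

\begin{Lemma}\label{pf}
Let $W$ be orthogonal and let $0\le k\le n$ be even. There is a non-zero constant $\gamma$ such that, in $\D_t(W)\otimes\Lambda W$,
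\[
F_W^{(n+k)/2}=\gamma\,p_k(t)\,\sigma*\!\big(F_W^{(n-k)/2}\big).
\]
\end{Lemma}

\begin{proof}
It is enough to check this on $M=M_t(L)$ for generic $t$, so we may assume that $M$ is simple. Let $v$ be its highest weight vector. A homomorphism $M\to M\otimes\Lambda^{2m}W$ is determined by the coefficient of $v$ in the image of $v$. This coefficient is $GL(L)$-invariant. So it is a multiple of $\varpi_L^m$, where $\varpi_L\in L\otimes L^*\subset\Lambda^2W$ is the canonical element.

For the homomorphism given by $F_W^m$, the multiple is a polynomial in $\nu$. Its degree is exactly $m$, as one sees from the symbol. By \eqref{alpha}, $F_W^m$ is zero in $\Wy(W,T)\otimes\Lambda W$ when $\dim T<2m$. By (D3), the polynomial vanishes at $\nu=0,-1,\dots,1-m$. So it is a non-zero multiple of $\nu(\nu+1)\cdots(\nu+m-1)$.

The ratio of these products for $m=(n+k)/2$ and $m=(n-k)/2$ is $p_k(t)$. Finally, $*\varpi_L^{(n-k)/2}$ is a non-zero multiple of $\varpi_L^{(n+k)/2}$, and this multiple changes sign when $L$ moves to the other component.
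\end{proof}

\begin{Lemma}\label{common}
Let $W$ be orthogonal. Suppose that $k=2|t|+1$ is an even integer with $k\le n$. Let $T$ be symplectic of dimension $n-k$, and put
\[
\mathfrak E=\big(\Wy(W,T)/\Wy(W,T)\g(T)\big)^{G(T)} .
\]
There is an equivariant surjection of $\U(\g(W))$-bimodules $\D_t(W)\to\mathfrak E\otimes\det$ which kills $\D_t^\flat(W)$.
\end{Lemma}

\begin{proof}
By the FFT, $\U(\g(W))\to\mathfrak E$ is onto. The algebra $\mathfrak E$ acts faithfully on the module in (D3); see \cite{LS}. Indeed, by Theorem~\ref{KPthm} below, $\gr\mathfrak E$ is a domain of dimension $r(2n-r-1)$, where $r=\dim T$. The module is a highest weight module whose Gelfand--Kirillov dimension is half of this number. So it is not a module over a proper quotient of $\mathfrak E$.

Hence $\Ann M_{|t|}(L)$ maps to zero in $\mathfrak E$, for every $L$. The kernel of $\U(\g(W))\to\mathfrak E$ is stable under the antipode, which is induced by the anti-automorphism $w\mapsto\sqrt{-1}\,w$ of the Weyl algebra. By (D1), $\Ann M_{-|t|}(L)$ also maps to zero. Thus both factors of $\D_t(W)$ map onto $\mathfrak E$. Take the difference of the two maps.
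\end{proof}

Suppose that $W=V\oplus V'$. Write $X\in\g(V)$, $X'\in\g(V')$ and $B:V'\to V$ for the blocks of $\tilde X$. The equation $\tilde X^2=0$ reads
\begin{equation}\label{rel}
X^2=BB^*,\qquad XB=-BX',\qquad X'^2=B^*B .
\end{equation}
In the orthogonal case we write $F_W=F+\beta+F'$, where $F=F_V$, $F'=F_{V'}$, and $\beta$ is the component in $V\otimes V'$. These three elements commute. We denote contraction in $\Lambda V$ by $\langle\ ,\ \rangle$.

\begin{Lemma}\label{fft}
\begin{enumerate}
\item The $G(V')$-invariants in $\Wy(V,V')$ and in $\D_t^\flat(V\oplus V')$ are the images of $\U(\g(V))$.
\item In the orthogonal case, $(\D_t^\flat\otimes\Lambda^pV')^{G(V')}$ is generated as a right $\U(\g(V))$-module by the elements $\langle v,\beta^b\rangle F'^j$ with $v\in\Lambda^bV$ and $b+2j=p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By induction on the degree, it suffices to prove the graded statements. For the Weyl algebra this is the FFT. For $\D_t^\flat$, the FFT says that the invariants are generated by the entries of $X$ and of $BX'^kB^*$, and by the traces of the powers of $X'$. By \eqref{rel}, these are all polynomials in $X$.

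In the orthogonal case, the covariants with values in $\Lambda V'$ are generated over the invariants by wedge products of vectors $X'^kB^*v$ and $2$-forms $X'^{2k+1}$. By \eqref{rel}, $X'^kB^*=\pm B^*X^k$, and $X'^{2k+1}=\pm B^*X^{2k-1}B$ for $k\ge1$. This gives (2).
\end{proof}

Let $\pi_k^V$ be the central element of $\U(\g(V))$ whose Harish-Chandra image is the $2k$th power sum. Define a function $\kappa_k$ on $\mathbb Z$ by
\[
\kappa_k(0)=\kappa_k(\eps)=0,\qquad \kappa_k(m)-\kappa_k(m-2)=\big(\tfrac{m-1-\eps}2\big)^{2k},
\]
where $\eps$ is the sign of $V$. The correspondence of infinitesimal characters for dual pairs \cite{Pr} says that
\begin{equation}\label{theta}
\pi_k^V-\pi_k^T=\kappa_k(\dim V-\dim T)\quad\text{in }\Wy(V,T).
\end{equation}

\begin{Lemma}\label{centre}
If $\dim V-\dim V'=2c\geq 0$, then $\pi_k^V-\pi_k^{V'}=\sum_{i=1}^c(t+\frac{c+1}2-i)^{2k}$ in $\D_t(V\oplus V')$.
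\end{Lemma}

\begin{proof}
Realize $M_t(L)$ as in (D3), with $\dim T\ge n$. Apply \eqref{theta} to both factors of $\Wy(W,T)=\Wy(V,T)\otimes\Wy(V',T)$. The two copies of $\pi_k^T$ agree on $G(T)$-invariant vectors. So the left side acts by $\kappa_k(\dim V-\dim T)-\kappa_k(\dim V'-\dim T)$, which is the right side. This proves the identity for infinitely many $t$, and hence for all $t$.
\end{proof}

\section{Quantizations of nilpotent orbits in types $B,C,D$}\label{s4}

\begin{Defn}
A \emph{chain} is a sequence of spaces with forms $V=V_0,V_1,\dots,V_u=0$, of weakly decreasing dimensions.
\begin{itemize}
\item The step from $V_{i-1}$ to $V_i$ is \emph{single} if the signs are opposite. Its length is $\dim V_{i-1}-\dim V_i$, and its algebra is $\Wy(V_{i-1},V_i)$.
\item The step is \emph{double} if the signs are equal. Its length is half the difference of the dimensions. If it is the $j$th double step, its algebra is $\D_{t_j}(V_{i-1}\oplus V_i)$, which we require to be defined.
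\end{itemize}
Let $\mathbb A_t$ be the tensor product of the algebras of all the steps. Put $H=\prod_{i\ge1}G(V_i)$ and $\mathfrak h=\operatorname{Lie}H$. For a character $\psi$ of $H$, define
\[
\mathcal N_t^\psi=\big((\mathbb A_t/\mathbb A_t\mathfrak h)\otimes\psi\big)^H .
\]
\end{Defn}

By (D1), the algebras $\mathbb A_t$ degenerate to a family of Cohen--Macaulay varieties $\mathbb M(\tau)$. Let $Z(\tau)\subset\mathbb M(\tau)$ be the zero fibre of the moment map for $H$. After rescaling, a point of $Z(\tau)$ gives elements $X_i\in\g(V_i)$ such that
\begin{gather}
X_{i-1}=A^*A,\qquad X_i=AA^*\qquad\text{at a single step},\label{single}\\
X_{i-1}^2-\tau_j^2=BB^*,\quad X_{i-1}B=BX_i,\quad X_i^2-\tau_j^2=B^*B\qquad\text{at a double step}.\label{double}
\end{gather}

\begin{Theorem}[{\cite[\S5]{KP}}]\label{KPthm}
Suppose that all steps are single, and that their lengths are the columns of a partition $\mu$, in order. Then the zero fibre $Z_\mu$ is a reduced complete intersection, and $X_0$ identifies $Z_\mu/\!\!/H$ with $\overline{\bO_\mu}$. The preimage of $\bO_\mu$ is dense in $Z_\mu$. It is the set where all the maps $A$ are onto, and it is a principal $H$-bundle over $\bO_\mu$.
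\end{Theorem}

In the next two lemmas, the lengths of the single steps, in order, are the columns of a partition $\mu$. Double steps of lengths $c_j$ may occur anywhere. Choose $\tau$ so that the $\tau_j^2$ are distinct and non-zero. Let $x\in\g$ have eigenvalues $\pm\tau_j$, semisimple with multiplicity $c_j$, and Jordan type $\mu$ on its generalized kernel.

\begin{Lemma}\label{generic}
The components of the moment map form a regular sequence on $\mathbb M(\tau)$. The map $X_0$ sends $Z(\tau)$ onto $\overline{G\cdot x}$, and its fibre over $x$ is a free $H$-orbit.
\end{Lemma}

\begin{proof}
Work from $V_u$ towards $V_0$. At a single step, $A$ is an isomorphism between the generalized eigenspaces for each non-zero eigenvalue. At the $j$th double step, $\pm\tau_j$ are not eigenvalues of $X_i$. So $B^*B$ is invertible, and $B(B^*B)^{-1/2}$ is an isometric embedding which intertwines $X_i$ and $X_{i-1}$. On the orthogonal complement of its image, $X_{i-1}^2=\tau_j^2$.

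Thus a point of $Z(\tau)$ is a direct sum of two parts. The part on the non-zero eigenspaces is unique up to $G\times H$. The part on the generalized kernels becomes a point of $Z_\mu$ when the two ends of each double step are identified. Hence $Z(\tau)$ is a homogeneous bundle for $G\times H$ with fibre $Z_\mu$.

By Theorem~\ref{KPthm}, the preimage of $G\cdot x$ is dense in $Z(\tau)$ and is a principal $H$-bundle over $G\cdot x$. The moment map is a submersion where $H$ acts freely. So $Z(\tau)$ has codimension $\dim H$.
\end{proof}

\begin{Lemma}\label{semi}
\begin{enumerate}
\item $\mathcal N_t^\psi\ne0$ for all $t$ and $\psi$.
\item Each irreducible $G$-module occurs in $\C[Z(0)]^H$ at least as often as in $\C[\overline{G\cdot x}]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathbb A_R$ be the Rees algebra of the family $\mathbb A_t$. It is graded and free over $R=\C[t,\hbar]$. For an irreducible $G$-module $E$, consider the Chevalley--Eilenberg complex
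\[
K_\bullet=(\mathbb A_R\otimes\Lambda^\bullet\mathfrak h\otimes\psi\otimes E^*)^{G\times H}.
\]
It consists of free graded $R$-modules. Put $N=H_0(K_\bullet)$. The fibre of $N$ at $(t,1)$ is the multiplicity space of $E$ in $\mathcal N_t^\psi$. At $(\tau,0)$, the complex specializes to an isotypic part of the Koszul complex of the moment map.

By \eqref{single} and \eqref{double}, all the $X_i$ are nilpotent on $Z(0)$. As in Lemma~\ref{fft}(1), the $G\times H$-invariant functions on $Z(0)$ are integral over the traces of the powers of $X_0$. So they form a finite dimensional algebra. Hence the fibre of $N$ at the origin is finite dimensional, and $N$ is finitely generated by the graded Nakayama lemma. Its fibre at the origin is at least as large as any other fibre. With Lemma~\ref{generic} and $\psi=1$, this gives (2).

By Lemma~\ref{generic}, $Z(\tau)$ contains a closed free $H$-orbit. So for any $\psi$ we can choose $E$ such that the fibre of $N$ at $(\tau,0)$ is non-zero. The Koszul complex at this point has no higher homology. Since $\operatorname{Tor}_1^R(N,\C_{(\tau,0)})$ is a quotient of its first homology, $N$ is locally free at $(\tau,0)$. Therefore $N$ has full support, which gives (1).
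\end{proof}

\begin{Defn}
The \emph{chain of $\lambda$} has a single step for each column $d_i$ and a double step for each block $c_j$. They are arranged in decreasing order of length, and a double step precedes a single step of the same length. We put $\cA_t=\mathcal N_t^1$ for this chain.
\end{Defn}

The orthogonal blocks of Definition~\ref{blocks} are the double steps between orthogonal spaces. For such a step, $n=\frac12(\dim V_{i-1}+\dim V_i)$ is the dimension of a symplectic space in the Kraft--Procesi model of $\lambda$. So $n$ is even, as required.

\begin{Prop}\label{quant}
The algebra $\cA_t$ is a quantization of $\bO$. As $G$-modules, $\C[\bO]\cong\C[\overline{G\cdot x}]$, where $x$ is defined as above with $\mu=\lambda^0$.
\end{Prop}

\begin{proof}
Consider the two single steps of $Z_\lambda$ which correspond to a block. By the FFT, the quotient of their equation by the group of the middle space is the variety $Y$. Let $Z'$ be the resulting quotient of $Z_\lambda$, taken over all the blocks.

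The map $Z(0)\to Z'$ is finite. Over $\bO$ every $\tilde X$ has maximal rank, so the map is an isomorphism there, $\mathbb M(0)$ is smooth there, and $H$ acts freely. By Theorem~\ref{KPthm}, the preimage of $\bO$ is dense in $Z'$. It is smooth of dimension $\dim\mathbb M(0)-\dim H$. Every component of $Z(0)$ has at least this dimension. So the preimage of $\bO$ is dense in $Z(0)$.

Thus $Z(0)$ is a generically smooth complete intersection in a Cohen--Macaulay variety, and it is reduced. Exactness of the Koszul complex gives
\[
\gr\cA_t=\C[Z(0)]^H\subset\C[\bO].
\]

It remains to compare multiplicities. The partition $\lambda^0$ has distinct columns, so $\overline{\bO_{\lambda^0}}$ is normal \cite{KP}. It is Gorenstein with rational singularities \cite{Pa}. Let $P$ be the stabilizer of an isotropic flag whose Levi factor is the centralizer of the semisimple part $\xi$ of $x$. Let $\mathfrak u$ be the nilradical of its Lie algebra, and put
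\[
\mathcal Y_z=G\times^P(z\xi+\overline{\bO_{\lambda^0}}+\mathfrak u)\qquad(z\in\C).
\]
We have $\mathcal Y_1\cong\overline{G\cdot x}$. The variety $\mathcal Y_0$ maps properly and generically finitely onto $\overline\bO$, by the rule for induced orbits \cite[\S7.3]{CM}. It is normal, so $\C[\bO]\subset\C[\mathcal Y_0]$.

The variety $\mathcal Y_0$ has rational singularities and trivial canonical sheaf. By the Grauert--Riemenschneider theorem, its structure sheaf has no higher cohomology. Therefore the functions on the total space of the family form a free graded $\C[z]$-module with fibres $\C[\mathcal Y_z]$. By Lemma~\ref{semi}(2), the multiplicities of irreducible $G$-modules satisfy
\[
[\C[\bO]]\le[\C[\mathcal Y_0]]=[\C[\overline{G\cdot x}]]\le[\C[Z(0)]^H]\le[\C[\bO]].
\]
They are finite, so equality holds throughout.
\end{proof}

Let $\eta_t$ be the character attached to $\cA_t$ by Proposition~\ref{dict}. The construction can be carried out over $\C[t]$, so $\eta_t$ depends polynomially on $t$.

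\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
The dimension formula follows from Proposition~\ref{dict}. The central character is obtained by adding up \eqref{theta} and Lemma~\ref{centre} along the chain.

Let $\mathcal E$ be the variety of $Q$-invariant characters. Following \cite{PT}, we first embed it in an affine space of dimension at most $s$. Choose the generators $\Theta:\g_e\to\cW$ to be $Q$-equivariant. For homogeneous $y,y'$, the element $[\Theta(y),\Theta(y')]-\Theta([y,y'])$ is a polynomial in generators of lower degree. So $\C[\mathcal E]$ is generated by $\dim(\g_e/[\g_e,\g_e])^Q$ elements.

Write $V=\bigoplus V[a]$, where $V[a]$ is the $Q$-stable sum of the Jordan blocks of size $a$. The space $\g_e^Q$ is spanned by the operators $z_{a,k}=e^k|_{V[a]}$ with $k$ odd and $k<a$. Let $a'$ be the next smaller part of $\lambda$, or $0$ if there is none. Suppose that $a-a'\le k<a$. There are $\C[e]$-linear maps $u,v:V[a']\to V[a]$ such that $uv^*$ is $e^k$ times a projection onto one Jordan block. The average over $Q$ of $[u-u^*,v-v^*]$ is a non-zero multiple of $z_{a,k}$ plus a multiple of $z_{a',k}$. So we need only the $z_{a,k}$ with $k<a-a'$. Their number is $\sum_a\lfloor(a-a')/2\rfloor=s$.

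The element $\pi_k^V$ acts on $\cA_t$ by $\sum_jc_jt_j^{2k}$ plus terms of lower degree. These leading terms have no common zero other than $0$. Hence $t\mapsto\eta_t$ is a finite morphism. Its image is closed of dimension $s$, so it is all of $\mathcal E$.
\end{proof}

\section{A Lefschetz property and fullness}\label{s5}

In this section $V$ denotes an arbitrary orthogonal space, until the proof of Theorem~\ref{B}. Let $\cL$ be a filtered algebra with a $G(V)$-action and a quantum moment map. Put
\[
\cH^b(\cL)=(\cL\otimes\Lambda^bV)^{G(V)} .
\]
Right multiplication by $F=F_V$ maps $\cH^b(\cL)$ to $\cH^{b+2}(\cL)$.

\begin{Defn}
Let $M$ be an even integer. We say that $\cL$ is \emph{Lefschetz of level $M$} if:
\begin{enumerate}
\item $\gr\cL$ is commutative, and is generated by $\g(V)$, by copies of $V$, and by invariants;
\item $\cH^{M/2-i}(\cL)\,F^i=\cH^{M/2+i}(\cL)$ for all $i\ge0$.
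\end{enumerate}
\end{Defn}

\begin{Lemma}\label{base}
If $T$ is symplectic, then $\Wy(V,T)$ is Lefschetz of level $\dim T$.
\end{Lemma}

\begin{proof}
Condition (1) is clear. By the FFT, $\cH^b=\Wy(V,T)^{G(V)}\alpha(\Lambda^bT)$. By \eqref{alpha}, condition (2) follows from the hard Lefschetz theorem for $\Lambda T$.
\end{proof}

\begin{Lemma}\label{opposed}
Let $\cL$ be Lefschetz of level $M$, and let $a+a'=M$. Suppose that $z\in\cH(\cL)$ has components only in degrees $\equiv a\pmod2$. Then there is $\phi\in\cH^{\le a}(\cL)$, of the same parity, such that $\phi e^{-F}$ and $z$ agree in all degrees $\ge a'$.
\end{Lemma}

\begin{proof}
The degrees are bounded. So it suffices to treat $z$ homogeneous of degree $b\ge a'$, and to obtain agreement in the degrees from $a'$ to $b$. If $b\le a$, take $\phi=z$.

Suppose that $b>a$. Then $z=\phi_0F^{b-M/2}$ for some $\phi_0$ of degree $M-b$. Put $u=(b-a)/2$ and $\ell=(b-a')/2$, so that $u+\ell=b-M/2$. Take $\phi=\phi_0\,g(F)$ for a polynomial $g$ of degree at most $\ell$. Then $\phi\in\cH^{\le a}$.

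We claim that the coefficients of $y^u,\dots,y^{u+\ell}$ in $g(y)e^{-y}$ can be prescribed arbitrarily. This finishes the proof. If these coefficients all vanish, then differentiating $u$ times shows that $y^{\ell+1}$ divides $(\partial_y-1)^ug$. So $g=0$, and the claim follows by counting dimensions.
\end{proof}

Let $V'$ be a second orthogonal space. Put $N=\dim V$ and $N'=\dim V'$, and suppose that $n=(N+N')/2$ is an even integer. Either space may be the larger one. Write $\D=\D_t(V\oplus V')$ and
\[
\cQ=(\cL\otimes\D)/(\cL\otimes\D)\g(V),\qquad \cL'=\cQ^{G(V)} .
\]
Let $\cQ^\flat$ be the image of $\cL\otimes\D^\flat$ in $\cQ$. Then $\cL^\flat=(\cQ^\flat)^{G(V)}$ is a subalgebra of $\cL'$.

\begin{Prop}\label{key}
Let $\cL$ be Lefschetz of level $M$. Put $M'=M-N+N'$ and $m=M'-n$. Suppose that $m\ge0$ and $p_m(t)\ne0$. Then $\cL'=\cL^\flat$, and this algebra is Lefschetz of level $M'$ with respect to $V'$.
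\end{Prop}

\begin{proof}
Write $\cH=\cH(\cL)$, and let $\int$ take the coefficient of a volume form of $V$. For $\phi\in\cH$, define elements of $\cL'\otimes\Lambda V'$ by
\[
\Gamma(\phi)=\langle\phi,e^{F_W}\rangle,\qquad \Xi(\phi)=\sigma\!\int\phi\wedge e^\beta e^{F'} .
\]
Subscripts on $\Gamma$ and $\Xi$ denote degrees in $\Lambda V'$. The coefficients of $\Gamma(\phi)$ lie in $\cL^\flat$.

In $\cQ$, an element of $\g(V)$ on the right of $\D$ can be replaced by its negative on the right of $\cL$. Also $e^{F_W}=e^\beta e^{F'}e^F$. Let $\iota:\cH^b\to\cH^{b-2}$ be contraction with $F$. Then
\begin{equation}\label{move}
\Gamma(\phi)=\langle e^{-\iota}\phi,\,e^\beta e^{F'}\rangle,\qquad \sigma\!\int\phi\wedge e^{F_W}=\Xi(\phi e^{-F}).
\end{equation}

\emph{Step 1: comparison of $\Gamma$ and $\Xi$.} Fix $p,q\ge0$ with $p+q=N'$. Let $\phi\in\cH^b$ with $b\equiv p\pmod 2$; the other parity contributes neither to $\Gamma_p$ nor to $\Xi_q$. Put $k=b+p-n$. Take the component in $\Lambda^bV\otimes\Lambda^pV'$ of the identity in Lemma~\ref{pf}, or of its Hodge dual, and contract with $\phi$. Up to non-zero constants, this gives
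\begin{align}
\Gamma_p(\phi)&=p_k(t)*\Xi_q(\phi e^{-F})&&\text{if }k\ge0,\label{plus}\\
*\,\Xi_q(\phi e^{-F})&=p_{-k}(t)\,\Gamma_p(\phi)&&\text{if }k\le0.\label{minus}
\end{align}

Put $a=M'-p$, so that $a+(N-q)=M$. The element $\Xi_q(z)$ depends only on the components of $z$ of degree at least $N-q$. By Lemma~\ref{opposed},
\[
\Xi_q(\cH)=\Xi_q(\cH^{\le a}e^{-F}).
\]
If $b\le a$ then $k\le m$. For $0\le k\le m$, the polynomial $p_k$ divides $p_m$, so $p_k(t)\ne0$. Hence \eqref{plus} and \eqref{minus} give
\begin{equation}\label{inc}
*\,\Xi_q(\cH)\subset\Gamma_p(\cH^{\le a}).
\end{equation}
If $b>a$ then $k>0$, and \eqref{plus} gives $\Gamma_p(\cH^b)\subset*\,\Xi_q(\cH)$. Therefore
\begin{equation}\label{low}
\Gamma_p(\cH)=\Gamma_p(\cH^{\le a}).
\end{equation}

\emph{Step 2: $\cL'=\cL^\flat$.} We have $\cL'=\cL^\flat+\sigma\mathcal S$, where $\mathcal S$ is the space of $\det$-semi-invariants of $G(V)$ in $\cQ^\flat$. By condition (1) for $\cL$ and (D2), the module $\gr\cQ^\flat$ is a quotient of a commutative algebra. This algebra is generated by one matrix $X\in\g(V)$, by vectors from $\gr\cL$, by the vectors $Bv'$ with $v'\in V'$, and by invariants. It satisfies \eqref{rel}.

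By the FFT, its semi-invariants are generated over its invariants by top-degree wedge products of $2$-forms $X^{2k+1}$ and of vectors $X^kv$. Here $v$ is a vector of either kind. Since $X^kBv'=\pm BX'^kv'$, we may take $k=0$ for vectors of the second kind. The remaining factors form an invariant element of $\gr\cL\otimes\Lambda V$, which lifts to $\cH$.

By induction on the degree, $\mathcal S$ is generated as a left $\cL^\flat$-module by the coefficients of the elements $\int\phi\wedge\beta^q$ with $\phi\in\cH^{N-q}$. For such $\phi$ we have $\sigma\int\phi\wedge\beta^q=q!\,\Xi_q(\phi)$. By \eqref{inc}, its coefficients lie in $\cL^\flat$. So $\sigma\mathcal S\subset\cL^\flat$.

\emph{Step 3: condition} (1) \emph{for $\cL'$.} Give $\cL'=\cL^\flat$ the filtration induced from $(\cL\otimes\D^\flat)^{G(V)}$. By the FFT, its associated graded is generated by $G(V')$-invariants, by $X'$, and by pairings $(v,X^kw)$ in which $w=Bv'$. If $v$ comes from $\gr\cL$, these pairings span a copy of $V'$ or zero. If $v=Bv''$, they are entries of $\pm X'^{k+2}$, by \eqref{rel}.

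\emph{Step 4: condition} (2) \emph{for $\cL'$.} By Step 2 and Lemma~\ref{fft}(2),
\[
\cH^p(\cL')=\sum_{b+2j=p}\langle\cH^b,\beta^b\rangle F'^j .
\]
The operator $e^{-\iota}$ is an automorphism of each $\cH^{\le b}$. So, by \eqref{move}, the right side is $\Gamma_p(\cH)$. By \eqref{low}, only the terms with $b\le a=M'-p$ are needed. If $p\ge M'/2$, these terms lie in $\cH^a(\cL')F'^{(p-a)/2}$. This is condition (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
By Propositions~\ref{dict} and \ref{quant}, (1) and (2) are equivalent.

(3)$\Rightarrow$(2). Let $\mathbb A_t^\flat\subset\mathbb A_t$ be obtained by replacing every $\D$ with $\D^\flat$. Apply Lemma~\ref{fft}(1) at $V_{u-1},\dots,V_1$ in turn. It shows that the image of $(\mathbb A_t^\flat)^H$ in $\cA_t$ is the image of $\U(\g)$. We prove that this image is all of $\cA_t$. Reduction by $H$ can be performed in stages, in any order, and each stage preserves surjectivity. Also $\D=\D^\flat$ for symplectic blocks. So it suffices to treat each maximal run of orthogonal double steps, together with the adjacent single steps. No single step is adjacent to two such runs.

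Consider the run from $V_a$ to $V_b$. Its lengths $c_j$ satisfy $d>c_j\ge d'$, where $d=d_i$ and $d'=d_{i+1}$. Since $t$ is not exceptional, $p_{m_j}(t_j)\ne0$ for each of its blocks.

The blocks with $c_j-d'\le d-c_j$ are the last ones in the run. Start from the algebra of the single step after $V_b$, or from $\C$ if $V_b=0$. By Lemma~\ref{base}, it is Lefschetz of level $\dim V_b-d'$. Apply Proposition~\ref{key} to these blocks successively, moving towards $V_0$. At each stage $M'=N'-d'$ and $n=N'-c_j$. So $m=c_j-d'=m_j$, and the proposition applies.

If any blocks remain, then $d$ is finite. Start from the algebra of the single step before $V_a$. It is Lefschetz of level $\dim V_a+d$. Apply Proposition~\ref{key} to the remaining blocks successively, moving away from $V_0$. Now $M'=N'+d$ and $n=N'+c_j$. So $m=d-c_j=m_j$, and the proposition applies again.

Thus every $\D$ can be replaced by $\D^\flat$ without changing the reduction. This proves (2).

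(2)$\Rightarrow$(3). Suppose that block $j$ is orthogonal, that $2t_j$ is an odd integer, and that $k=2|t_j|+1\le m_j$. Let this block be the step from $V_{i-1}$ to $V_i$. Insert between these spaces a symplectic space $T$ of dimension $n-k$. This gives a new chain, in which the double step is replaced by single steps of lengths $c_j+k$ and $c_j-k$. With $d,d'$ as above,
\[
d\ge c_j+k>c_j-k\ge d' .
\]
So the lengths of the single steps in the new chain are the columns of a partition, possibly followed by a zero.

We have $\Wy(V_{i-1}\oplus V_i,T)=\Wy(V_{i-1},T)\otimes\Wy(T,V_i)$. Hence the map of Lemma~\ref{common} induces a surjection from $\cA_t$ onto the space $\mathcal N^\psi$ of the new chain. Here $\psi$ is the restriction to $H$ of $\det_{V_{i-1}}\det_{V_i}$. This surjection kills the image of $\U(\g)$, because the map of Lemma~\ref{common} kills $\D^\flat$. By Lemma~\ref{semi}(1), its target is non-zero. So $\U(\g)\to\cA_t$ is not surjective.
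\end{proof}

\section{Cyclotomic Nazarov--Wenzl algebras and partial flag varieties}\label{s6}

\begin{proof}[\textbf{Proof of Theorem~\ref{C}}]
By Theorem~\ref{A}, we may assume that $\eta=\eta_t$. A $G_e$-endomorphism of $V$ commutes with $e$ and $Q$. So it acts on each $V[b]$ by a polynomial in $e$. It also commutes with the elements $u-u^*$ used in the proof of Theorem~\ref{A}, and this makes the polynomials compatible. Hence $\End_{G_e}(V)=\C[e]$, which has dimension $a$.

By Proposition~\ref{dict}, the first $a$ powers of the dot form a basis of $(\cA_t\otimes\End V)^G$. So the dot is killed by a monic polynomial $f$ of degree $a$. The bubbles act by elements of $\cA_t^G=\C$, which we call $\omega_k$. Therefore $\Psi_\eta$ factors through $\CB^f(\omega)$.

By \cite[\S4]{RS}, we obtain a homomorphism $B_{a,r}(\omega)\to\End_{\cW,Q}((V^{\otimes r})_\eta)$. Its source is spanned by $a^r(2r-1)!!$ regular monomials \cite{AMR}. These correspond to the Brauer diagrams with fewer than $a$ dots on each strand. The leading terms of their images are, up to sign, the multilinear forms
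\[
\prod_{\{i,j\}}(v_i,e^{k_{ij}}v_j)\qquad(0\le k_{ij}<a)
\]
on $V^{\otimes2r}$, where $\{i,j\}$ runs over the pairs of a perfect matching.

Suppose that $V[a]$ contains at least $2r$ Jordan blocks. Then it contains $r$ mutually orthogonal hyperbolic pairs of cyclic generators. Evaluating on these generators and their images under powers of $e$ isolates any one of the forms above. So the forms are linearly independent, and the homomorphism is injective.

By Propositions~\ref{dict} and \ref{quant}, the dimension of the target is that of the space of equivariant maps $\overline{G\cdot x}\to V^{\otimes2r}$. These maps extend to $\g$, so they are spanned by dotted diagrams. The minimal polynomial of $x$ has degree $2s+l=a$. So the dimension is at most $a^r(2r-1)!!$, and the homomorphism is bijective.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Dcor}}]
The parity assumption says that the columns $c_1,c_1,c_2,c_2,\dots$ and $d$ form the Jordan type $\lambda$ of a nilpotent element of $\g$. Here $\lambda^0$ is the single column $d$. In the proof of Proposition~\ref{quant} we have $\mathcal Y_0=T^*(G/P)$, and we showed that $\C[\mathcal Y_0]=\C[\bO]$. So $\mathcal D_t(G/P)$ is a quantization of $\bO$. It defines a character $\eta_t^P$, which depends polynomially on $t$.

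By Theorem~\ref{A}, $\eta_t^P=\eta_{t'}$ for some $t'$. Compare the central characters. For very general $t$, the strings \eqref{strings} and their negatives lie in distinct cosets of $\mathbb Z$, none of which meets $\frac12\mathbb Z$. So $t'=wt$ for a signed permutation $w$ which preserves the lengths $c_j$. One such $w$ works on a Zariski dense set of $t$, and hence for all $t$.

The exceptional set is stable under $w$. The result now follows from Proposition~\ref{dict} and Theorem~\ref{B}.
\end{proof}

We end with some examples.

\begin{example}
Each orbit in the following table has one block, which is orthogonal.
\[
\begin{array}{|c|c|c|c|}
\hline
\g&\text{columns of }\lambda&m_1&\Psi_{\eta_t}\text{ is not full exactly for}\\
\hline
\mathfrak{so}_{2n},\ n\text{ even}&(n,n)&n&t=\pm\frac12,\dots,\pm\frac{n-1}2\\
\mathfrak{so}_7&(3,3,1)&2&t=\pm\frac12\\
\mathfrak{sp}_8&(4,2,2)&2&t=\pm\frac12\\
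\mathfrak{sp}_{14}&(6,4,4)&2&t=\pm\frac12\\
\mathfrak{sp}_{16}&(8,4,4)&4&t=\pm\frac12,\pm\frac32\\
\hline
\end{array}
\]
In the first row $\cA_t=\D_t(V)$, and the exceptional values are those at which the Pfaffian of $\mathfrak{so}_{2n}$ acts by zero. The last two rows show that the exceptional set depends on the longer neighbouring column as well as on the shorter one.
\end{example}

\begin{example}
The exceptional set is empty if and only if no orthogonal block satisfies $d_i>c_j>d_{i+1}$. This is the Kraft--Procesi criterion for the normality of $\overline\bO$, in the form given in \cite[\S2]{BW}. So $\Psi_\eta$ is full for all $Q$-invariant $\eta$ exactly when $\overline\bO$ is normal.
\end{example}

\end{document}
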